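\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Cay}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Steinberg algebras that are Leavitt path algebras]{A dynamical characterization of the Steinberg algebras that are Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a Hausdorff ample groupoid with Cantor unit space and torsion-free isotropy, and let $k$ be any field. We prove that the Steinberg algebra of $\G$ over $k$ is Morita equivalent to the Leavitt path algebra of a finite graph if and only if $\G$ is the groupoid of a finite graph, and that this happens exactly when the algebra is finitely generated and quasi-free. No diagonal, grading or involution is assumed to be preserved. It follows that a purely infinite simple Leavitt path algebra of a finite strongly connected graph arises from at most two such groupoids, and from only one when its $K_0$-group is infinite.
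\end{abstract}

\maketitle

\section{Introduction}

An operator algebra constructed from a dynamical system tends to forget that system unless it is also given its \emph{diagonal}. For Cuntz--Krieger algebras, Matsumoto and Matui (\cite{MM}) determined exactly what the diagonal adds. Brownlowe, Carlsen and Whittaker (\cite{BCW}), followed by Arklint, Eilers and Ruiz (\cite{AER}), showed that a graph $C^*$-algebra together with its diagonal carries the same information as the graph groupoid, and described that information in terms of orbit equivalence. Without the diagonal, one cannot even tell whether a graph was involved. The Cuntz algebra $\mathcal O_2$, for instance, is the $C^*$-algebra of infinitely many groupoids that do not come from graphs.

There are parallel reconstruction theorems for Leavitt path algebras and for Steinberg algebras of ample groupoids (\cite{ABHS,CR,St19}), again for isomorphisms that respect the diagonal. There have also been signs that these rings are much more rigid than their completions. Ara and Corti\~nas (\cite{AC}) used Hochschild homology to distinguish $L_2\otimes L_2$ from $L_2$. Carlsen (\cite{Ca}) showed that $^*$-isomorphisms of Leavitt path algebras over $\Z$ preserve the diagonal automatically. Recently Bilich and Dor-On (\cite{BD}) recovered a shift of finite type from the graded Leavitt path algebra. Each of these results compares algebras already known to be built from graphs, and the last two keep an involution or a grading. This leaves the question of which dynamical systems can lie behind the bare algebra.

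We answer this question for Hausdorff ample groupoids with Cantor unit space and torsion-free isotropy. Over any field, \emph{if the Steinberg algebra of such a groupoid is Morita equivalent to the Leavitt path algebra of a finite graph, then the groupoid is isomorphic to the groupoid of a finite graph} (Theorem~\ref{thm:main}). The only properties of the algebra that we use are that it is finitely generated and quasi-free in the sense of Cuntz and Quillen. The theorem is thus a counterpart of Stallings' characterization of free groups by cohomological dimension (\cite{Sta}, see also \cite{Du}), with one-sided shifts of finite type in the role of free groups. Combined with the classification in \cite{MM,Ma}, it shows that the Leavitt path algebra of a finite strongly connected graph $E$, other than a cycle, has at most two groupoid models of this kind, and exactly one if $\det(I-A_E)=0$. When the determinant is nonzero, the existence of the second model is the algebraic Kirchberg--Phillips question (see \cite{ALPS} and \cite[Remark~5.5]{Ra}), which we do not decide.

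The proof builds the shift map from a splitting of bimodules. Evaluated at one point of the unit space, the splitting shows that the Cayley graphs of the groupoid have Manning's bottleneck property (\cite{Man}). Evaluated at two different points, it shows that nearby points can be told apart only by travelling in one direction of the Cayley graph. The parts of the graph lying behind this direction resemble the cones of Muller and Schupp (\cite{MS}), and counting them gives a cocycle whose sublevel sets determine the shift. The viewpoint of Cayley graphs with a preferred expanding direction is due to Nekrashevych (\cite{Ne}). There it is part of the definition of a hyperbolic groupoid, whereas here it is derived from the algebra.

\section{Preliminaries}

This section fixes notation and recalls the two algebraic properties on which the argument rests. Throughout, $k$ is a field, and tensor products, isomorphisms and Morita equivalences of algebras are over $k$.

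\subsection{Graph groupoids}

A topological groupoid $\G$ is \emph{ample} if it is \'etale and has a basis of compact open bisections. We write $r$ and $s$ for the range and source maps, and $\G_x=s^{-1}(x)$ for a unit $x$. If $\G$ is Hausdorff, then its unit space is closed in $\G$.

\begin{definition}
Let $\sigma$ be a local homeomorphism from a compact, totally disconnected Hausdorff space $X$ to itself. Its \emph{Deaconu--Renault groupoid} is
\[
\G(X,\sigma)=\{(x,m-n,y)\mid x,y\in X,\ m,n\geq 0,\ \sigma^m(x)=\sigma^n(y)\},
\]
with product $(x,i,y)(y,j,z)=(x,i+j,z)$. A basis for the topology is obtained by fixing $m$ and $n$ and letting $x$ and $y$ range over open sets.
\end{definition}

Let $E$ be a finite directed graph with adjacency matrix $A_E$. When $E$ has no sinks, its \emph{graph groupoid} is $\G_E=\G(E^\infty,\sigma_E)$, where $\sigma_E$ deletes the first edge of an infinite path. In that case $E^\infty$ has no isolated points exactly when $E$ satisfies \emph{Condition~(L)}, that is, when every cycle has an exit.

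\subsection{Steinberg algebras and quasi-freeness}

The \emph{Steinberg algebra} $A_k(\G)$ of a Hausdorff ample groupoid consists of the locally constant, compactly supported functions $\G\to k$ under convolution (\cite{St10}). It is spanned by the indicator functions $1_S$ of the compact open bisections, and $1_S1_T=1_{ST}$. It is unital exactly when the unit space is compact. The functions supported on the unit space form its \emph{diagonal}. The Leavitt path algebra $L_k(E)$ is identified with $A_k(\G_E)$, and $C^*(E)$ with $C^*_r(\G_E)$, in a way that matches the diagonals (\cite{CS,BCW}).

\begin{definition}[\cite{CQ}]
A unital algebra $A$ is \emph{quasi-free} if the kernel $\Omega$ of the multiplication map $A\otimes A\to A$ is a projective $A$-bimodule.
\end{definition}

Equivalently, $A$ has projective dimension at most one as a bimodule. By \cite{CQ}, it is also equivalent that homomorphisms out of $A$ lift along square-zero extensions.

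\begin{lemma}\label{lem:qf}
A unital algebra that is Morita equivalent to the Leavitt path algebra of a finite graph is finitely generated and quasi-free.
\end{lemma}

\begin{proof}
The path algebra of a finite graph $E$ has the lifting property, since orthogonal idempotents lift. The algebra $L_k(E)$ is obtained from it by universally inverting, for each vertex that is not a sink, the row of edges leaving that vertex. Invertibility lifts along square-zero extensions, so $L_k(E)$ is quasi-free. It is clearly finitely generated.

A Morita equivalence induces an equivalence of bimodule categories that matches the two regular bimodules, so it preserves quasi-freeness. It also preserves finite generation, because matrix algebras over a finitely generated algebra, and their full corners, are finitely generated (\cite{MoS}).
\end{proof}

\section{Cayley graphs and exit words}

We now turn quasi-freeness into geometry. The isotropy groups play no role until Section~\ref{sec:shift}.

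\begin{assumption}\label{ass}
In this section and the next, $\G$ is a Hausdorff ample groupoid whose unit space $X$ is compact and has no isolated points, and $A=A_k(\G)$ is finitely generated and quasi-free. We fix a finite set $\cS$ of compact open bisections, closed under inversion, whose indicator functions generate $A$ as a unital algebra.
\end{assumption}

\subsection{Cayley graphs and their products}

For a bisection $S$ and $p\in\G$ with $r(p)\in s(S)$, let $Sp$ be the unique product of an element of $S$ with $p$. The \emph{Cayley graph} $\Cay_x$ of $x\in X$ has vertex set $\G_x$, with an edge between $p$ and $Sp$ for $S\in\cS$. It has valence at most $|\cS|$, and it is connected because $\cS$ generates $A$. Its metric is denoted by $d$. Right multiplication by $p\in\G_x$ is an isomorphism $\Cay_{r(p)}\to\Cay_x$ taking $r(p)$ to $p$.

A word $w=S_n\cdots S_1$ in $\cS$ is \emph{readable at $p$} if $p,S_1p,\dots,wp$ are all defined. These vertices form the \emph{path of $w$ at $p$}, and the words $S_i\cdots S_1$ are the \emph{initial parts} of $w$. The word is \emph{closed at $p$} if $wp=p$. Both properties depend only on $r(p)$. The units at which a given word is readable form a clopen set, and so do the units at which it is closed, since $\G$ is Hausdorff. Hence the ball of any given radius about $x$ in $\Cay_x$, with its edges marked by $\cS$, depends locally constantly on $x$.

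A finite clopen partition $\cU$ of $X$ is \emph{admissible} if each $s(S)$ with $S\in\cS$ is a union of members of $\cU$. The \emph{label} of $p\in\G$ is then the member of $\cU$ containing $r(p)$.

\begin{definition}
Let $\cU$ be admissible and let $x,y\in X$. The \emph{product graph} $\cP(x,y)$ has vertex set $(\G_x\times\G_y)\sqcup\{*\}$. It has one edge for each triple $(p,S,q)\in\G_x\times(\cS\cup\cU)\times\G_y$, joining $(S^{-1}p,q)$ to $(p,Sq)$. Here a pair with an undefined entry is read as $*$.
\end{definition}

If $p$ and $q$ have the same label, then apart from loops the edges at $(p,q)$ lead precisely to the vertices $(Sp,Sq)$ with $S\in\cS$. If the labels differ, then $(p,q)$ is adjacent to $*$.

\begin{lemma}\label{lem:product}
For each admissible $\cU$ there is an integer $R\geq1$ such that the following hold for all $x,y\in X$.
\begin{enumerate}
\item Let $u\neq v$ be vertices in the same component of $\cP(x,y)$. There is a path $\beta$ from $u$ to $v$ with this property: whenever $(p,q)$ lies on $\beta$ and $\alpha$ is any path from $u$ to $v$, some vertex $(p',q')$ of $\alpha$ satisfies $d(p,p')\leq R$.
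\item If $x\neq y$, then $(x,y)$ lies in the component of $*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=A\otimes k^{\cS\cup\cU}\otimes A$ be the free bimodule on $\cS\cup\cU$. The bimodule map
\[
\pi\colon F\to\Omega,\qquad \pi(a\otimes S\otimes b)=a1_S\otimes b-a\otimes 1_Sb,
\]
is surjective since $\cS$ generates $A$. As $\Omega$ is projective, $\pi$ has a bimodule section $j$. Put $\Pi=j\pi$. Each of the finitely many elements $\Pi(1\otimes S\otimes1)$ is a finite sum of tensors $a\otimes S'\otimes b$. Choose $R_0$ so that every $a$ occurring here is a linear combination of products of at most $R_0$ generators.

Let $N$ be the left $A$-module with basis $\G_y$, where $1_Sq=Sq$. Let $N'$ be the right $A$-module with basis $\G_x$, where $p1_S=S^{-1}p$. In both cases an undefined product is $0$. The module $N$ is the direct limit of the projective modules $A1_U$ over the clopen neighbourhoods $U$ of $y$, so it is flat. The sequence $0\to\Omega\to A\otimes A\to A\to0$ splits as a sequence of left modules. Therefore
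\begin{equation}\label{eq:exact}
0\to N'\otimes_A\Omega\otimes_AN\to N'\otimes N\to N'\otimes_AN\to0
\end{equation}
is exact.

The space $N'\otimes_AF\otimes_AN$ has the edges of $\cP(x,y)$ as a basis. The map $\partial$ from this space to $N'\otimes N$ induced by $\pi$ is the boundary map of the graph, with $*$ read as $0$. Write $\Pi$ also for the induced map on $1$-chains. Then $\partial\Pi=\partial$, and by \eqref{eq:exact} the chain $\Pi\alpha$ depends only on $\partial\alpha$. Moreover, $\Pi(p,S,q)$ involves only edges $(p',S',q')$ with $d(p,p')\leq R_0$.

Now regard a path $\alpha$ from $u$ to $v$, without loops at $*$, as a $1$-chain. The chain $\Pi\alpha$ does not depend on $\alpha$, and its boundary is $v-u$. The coefficients of a boundary sum to zero on each component of the support of the chain, so the support of $\Pi\alpha$ contains a path $\beta$ from $u$ to $v$. This proves (1) with $R=R_0+2$.

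For (2), choose a clopen set $U$ with $y\in U$ and $x\notin U$. Then $x\otimes y=x1_U\otimes y=0$ in $N'\otimes_AN$. By \eqref{eq:exact} the single vertex $(x,y)$ is a boundary, so its component contains $*$.
\end{proof}

\begin{lemma}\label{lem:bottleneck}
There are integers $\delta\geq1$ and $c\geq2$ such that the following hold in every $\Cay_x$.
\begin{enumerate}
\item Every path from $p$ to $q$ passes within $\delta$ of each vertex of each geodesic from $p$ to $q$.
\item Suppose that $d(o,p)=d(o,q)=l$, and that $p$ and $q$ are joined by a path whose vertices all have distance at least $l$ from $o$. Then $d(p,q)\leq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any admissible partition, with its constant $R$. Up to loops, the component of $(x,x)$ in $\cP(x,x)$ is a copy of $\Cay_x$. So there is a path $\beta$ from $p$ to $q$ lying in the $R$-neighbourhood of every such path. Fix a geodesic from $p$ to $q$, and assign to each vertex of $\beta$ a nearest vertex on it. Consecutive assigned vertices are at most $2R+1$ apart, so the geodesic lies in the $2R$-neighbourhood of $\beta$. Thus (1) holds with $\delta=3R$.

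For (2), put $c=4\delta+2$. We may assume that $l>\delta$. Let $g$ be the vertex at distance $\delta+1$ from $p$ on a geodesic from $o$ to $p$. Follow a geodesic from $o$ to $q$ and then the given path back to $p$. By (1) we pass within $\delta$ of $g$, and this cannot happen on the given path. So it happens at a vertex $g'$ of the geodesic, and $d(g',q)\leq2\delta+1$. Hence $d(p,q)\leq(\delta+1)+\delta+(2\delta+1)=c$.
\end{proof}

\subsection{Exit words}

From now on, $\cU$ is an admissible partition so fine that the label of $x$ determines which words of length at most $3c$ are readable at $x$, and which are closed at $x$. The constant $R$ is that of Lemma~\ref{lem:product} for this partition.

\begin{definition}
Let $x,y\in X$. A word is \emph{agreeing} for $(x,y)$ if it is readable at both points and its two paths carry the same sequence of labels. An \emph{exit word} for $(x,y)$ is a word $Sw$, readable at both points, such that $w$ is agreeing and $Swx$ and $Swy$ have different labels.
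\end{definition}

By Lemma~\ref{lem:product}(2), any two distinct points with the same label have an exit word.

\begin{lemma}\label{lem:loops}
If $w$ and $w'$ are agreeing for $(x,y)$, then $wx=w'x$ if and only if $wy=w'y$.
\end{lemma}

\begin{proof}
The word $w'w^{-1}$ is agreeing for $(r(wx),r(wy))$. It therefore suffices to show that an agreeing word that is closed at $x$ is also closed at $y$. Let $p_0,\dots,p_n$ and $q_0,\dots,q_n$ be its two paths, and call $d(x,p_i)$ the level of $i$. Call $[i,j]$ an \emph{excursion} if $i$ and $j$ have the same level and no index between them has lower level. In that case $d(p_i,p_j)\leq c$ by Lemma~\ref{lem:bottleneck}(2).

We claim that if $[i,j]$ is an excursion and $v$ is a word of length at most $c$ with $vp_i=p_j$, then $vq_i=q_j$. We use induction on $j-i$, and first find a word $v'$ of length at most $2c$ with $v'p_i=p_j$ and $v'q_i=q_j$. This is immediate if $j-i\leq1$. If an index strictly between $i$ and $j$ has the same level as $i$, we apply the induction hypothesis to the two resulting excursions. Otherwise we apply it to the excursion $[i+1,j-1]$ and add a letter at each end.

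The word $v^{-1}v'$ has length at most $3c$ and is closed at $p_i$. Since $q_i$ has the same label as $p_i$, it is closed at $q_i$ too. This proves the claim. Applying it to $[0,n]$ and the empty word gives $q_n=q_0$.
\end{proof}

Write $x\approx_l y$ if every word of length at most $l$ that is readable at $x$ is agreeing for $(x,y)$. This is an equivalence relation with finitely many classes, all clopen. If $x\approx_ly$, then Lemma~\ref{lem:loops} identifies the balls of radius $l$ in $\Cay_x$ and $\Cay_y$ by $wx\mapsto wy$. Furthermore,
\begin{equation}\label{eq:far}
d(x,wx)\geq l\quad\text{for every exit word $Sw$ for $(x,y)$.}
\end{equation}
Indeed, otherwise $wx=vx$ for a word $v$ of length less than $l$. Then $wy=vy$, and $Sv$ is agreeing, which is a contradiction.

We set
\[
\rho=17R,\qquad m=52R,\qquad \ell=100R,
\]
and note that $m>3\rho$. The next result says that all the points near $x$ separate from $x$ in the same direction.

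\begin{proposition}\label{prop:marker}
There is a continuous map $z\colon X\to\G$, with $z(x)\in\G_x$ and $d(x,z(x))=m$, such that the following holds. If $y\approx_\ell x$, then the path at $x$ of every exit word for $(x,y)$ passes within $\rho$ of $z(x)$.
\end{proposition}

\begin{proof}
Fix a class $U$ of $\approx_\ell$, and identify the balls of radius $\ell$ of all its points with one graph $B$. Call the distance from the centre the level. Distances of at most $\rho$ from a vertex of level $m$ are realized inside $B$, so they do not depend on the point of $U$ used to measure them.

Let $P=\{x,y\}$ be a pair of distinct points of $U$. Apply Lemma~\ref{lem:product}(1) to the vertices $(x,y)$ and $*$, and stop $\beta$ at the first vertex with two different labels. This gives an exit word whose path at $x$ lies within $R$ of the path of every exit word. By \eqref{eq:far}, it contains a vertex $z_P$ of level $m$. Also by \eqref{eq:far}, the last vertex of an exit path has level at least $\ell-1>m+R$. Hence:
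\begin{equation}\label{eq:zP}
\text{every exit word for $P$ has a proper initial part ending within $R$ of $z_P$.}
\end{equation}
By Lemma~\ref{lem:loops}, this statement is the same whether the word is read at $x$ or at $y$.

There is an exit word $Sw$ for $P$ such that the path of $w$ at $x$ is a geodesic. To see this, start with any exit word $S_0w_0$ and a geodesic word $v$ with $vx=w_0x$. If $v$ is agreeing, then $S_0v$ is an exit word by Lemma~\ref{lem:loops}. If not, an initial part of $v$ is an exit word.

Let $y'$ be a third point of $U$. Take the shortest initial part of $Sw$ at whose end the labels coming from $x$, $y$ and $y'$ are not all equal. It is an exit word for at least two of the three pairs, and hence for a pair $P'\neq P$. Its proper initial parts are agreeing for all three pairs, so by Lemma~\ref{lem:loops} they visit the same vertices of $B$ from all three points. By \eqref{eq:zP}, both $z_P$ and $z_{P'}$ lie within $R$ of the geodesic traced by $w$. As both have level $m$, we get $d(z_P,z_{P'})\leq4R$.

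Thus, for any three points of $U$, each of the three associated vertices is within $4R$ of another, and so all three are within $8R$ of each other. Any two pairs in $U$ both meet some third pair. It follows that $d(z_P,z_{P'})\leq16R$ for all pairs $P$ and $P'$ in $U$.

Since $X$ has no isolated points, $U$ contains a pair $P_0$. Let $v_U$ be a word of length $m$ leading to $z_{P_0}$, and put $z(x)=v_Ux$ for $x\in U$. The conclusion now follows from \eqref{eq:zP}.
\end{proof}

\section{The height cocycle and the shift map}

\subsection{Cones and heights}

For $p\in\G_x$, let $Z(p)$ be the ball of radius $\rho$ about $z(r(p))p$ in $\Cay_x$. The \emph{cone} $D(p)$ is the component of $p$ in $\Cay_x\setminus Z(p)$. Cones are preserved by right multiplication. We record three properties.
\begin{enumerate}
\item[(D1)] If $y\approx_\ell r(p)$, then every word whose path at $p$ stays in $D(p)$ is agreeing for $(r(p),y)$.
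\item[(D2)] An edge leaving $D(p)$ ends in $Z(p)$, and hence within $m+\rho$ of $p$.
\item[(D3)] For each word $w$, the set of $x\in X$ at which $w$ is readable and $wx\in D(x)$ is clopen.
\end{enumerate}
Property (D1) follows from Proposition~\ref{prop:marker}, and (D2) is clear. For (D3), let $l$ exceed both $m+\rho+c$ and the length of $w$. Consider a path in $D(x)$ from $x$ to $wx$. By Lemma~\ref{lem:bottleneck}(2), each of its excursions beyond distance $l$ from $x$ can be replaced by a geodesic of length at most $c$, and this geodesic avoids $Z(x)$. So the condition $wx\in D(x)$ can be checked in the ball of radius $l+c$.

\begin{lemma}\label{lem:rays}
Let $x\in X$. There is a sequence $(b_n)$ in $\G_x$ such that each $p\in\G_x$ is the start of a geodesic ray $p=p_0,p_1,\dots$ with the following properties.
\begin{enumerate}
\item The ray is a pointwise limit of geodesics from $p$ to $b_n$.
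\item The ray has only finitely many vertices in any one cone.
\item We have $p_i\in D(p_t)$ if $i\leq t$, and $p_i\notin D(p_t)$ if $i>t+m+3\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $y_n\neq x$ with $y_n\approx_nx$, and exit words $S_nw_n$ for $(x,y_n)$. Put $b_n=w_nx$. Then $d(x,b_n)\to\infty$ by \eqref{eq:far}.

Fix $q=vx\in\G_x$. We claim that $b_n\notin D(q)$ for large $n$. For large $n$, the word $v$ is agreeing for $(x,y_n)$, we have $r(vy_n)\approx_\ell r(q)$, and $d(q,b_n)>m+\rho+1$. Suppose that $b_n=uq$, where the path of $u$ at $q$ stays in $D(q)$. By (D2), the path of $S_nu$ also stays in $D(q)$. By (D1), the word $S_nuv$ is agreeing for $(x,y_n)$. Lemma~\ref{lem:loops} gives $uvy_n=w_ny_n$, so $S_nw_nx$ and $S_nw_ny_n$ have the same label. This contradiction proves the claim.

The graph $\Cay_x$ is countable and locally finite. After passing to a subsequence, we may therefore assume that chosen geodesics from $p$ to $b_n$ converge, for every $p$. Beyond time $d(p,q)+m+\rho$ these geodesics avoid $Z(q)$, so for large $n$ they lie outside $D(q)$ from then on. This gives (1) and (2).

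By (2), the ray meets $Z(p_t)$ at some time $t'>t$, and $|t'-t-m|\leq\rho$. Every time at which it meets $Z(p_t)$ is within $2\rho$ of $t'$. All these times thus lie between $t+m-3\rho>t$ and $t+m+3\rho$. Together with (2), this gives (3).
\end{proof}

We call the rays of Lemma~\ref{lem:rays} \emph{escaping}.

\begin{proposition}\label{prop:height}
There is a continuous homomorphism $h\colon\G\to\Z$ with the following properties.
\begin{enumerate}
\item There is a constant $C$ such that $h(p_j)-h(p_i)\geq j-i-C$ along every escaping ray, for all $i\leq j$.
\item For each $a\geq0$ there is a constant $b(a)$ such that the following holds. If $p,q\in\G_x$ are joined by a path on which $h\leq h(p)+a$, and if $h(q)\geq h(p)-a$, then $d(p,q)\leq b(a)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\G_x$, put
\[
h(\gamma)=\sum_{q\in\G_x}\bigl(1_{D(q)}(x)-1_{D(q)}(\gamma)\bigr).
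\]
By (D2), only vertices $q$ within $m+\rho$ of a fixed path from $x$ to $\gamma$ contribute, so the sum is finite. Invariance of cones under right multiplication shows that $h$ is a homomorphism. By (D3), it is locally constant. By compactness, there is a constant $\lambda$ such that $h$ changes by at most $\lambda$ along each edge of each Cayley graph.

(1) The difference $h(p_j)-h(p_i)$ counts the $q$ whose cone contains $p_i$ but not $p_j$, minus the $q$ whose cone contains $p_j$ but not $p_i$. By Lemma~\ref{lem:rays}(3), there are at least $j-i-m-3\rho$ vertices of the first kind. If $q$ is of the second kind, then the ray meets $Z(q)$ both before and after time $j$. These two times differ by at most $2\rho$, so $d(p_j,q)\leq m+3\rho$. The number of such $q$ is bounded independently of $x$, of the ray, and of $i$ and $j$.

(2) Let $\alpha$ be the given path, let $(p_i)$ and $(q_i)$ be the escaping rays from $p$ and $q$, and fix an integer $t>C+a+\lambda\delta$. By (1), every vertex within $\delta$ of $p_t$ has height greater than $h(p)+a$, and so does not lie on $\alpha$.

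For large $n$, the vertex $p_t$ lies on the chosen geodesic from $p$ to $b_n$. Apply Lemma~\ref{lem:bottleneck}(1) to $\alpha$ followed by the chosen geodesic from $q$ to $b_n$. The latter geodesic must pass within $\delta$ of $p_t$. Letting $n\to\infty$, we find $i$ with $d(q_i,p_t)\leq\delta$. Then
\[
i-C\leq h(q_i)-h(q)\leq\lambda(t+\delta)+a .
\]
So $d(p,q)\leq t+\delta+i$ is bounded in terms of $a$.
\end{proof}

\subsection{The shift map}\label{sec:shift}

For the rest of this section we assume in addition that the isotropy groups of $\G$ are torsion-free. This is needed only in order to break ties between heights.

\begin{lemma}\label{lem:ties}
For some $N\geq1$ there is a continuous homomorphism $H\colon\G\to\frac1N\Z$ that satisfies \textup{(1)} and \textup{(2)} of Proposition~\ref{prop:height} and has the following property. In each $\Cay_x$, every component of every set $\{H\leq t\}$ has exactly one vertex of maximal height.
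\end{lemma}

\begin{proof}
Suppose that $r(\gamma)=s(\gamma)=x$ and $h(\gamma)=0$. The right translates by powers of $\gamma$ of a path from $x$ to $\gamma$ join $x$ to each $\gamma^n$, and $h$ is bounded on their union. By Proposition~\ref{prop:height}(2), the powers of $\gamma$ lie in a finite ball. So $\gamma$ has finite order, and hence $\gamma=x$.

It follows that $r(\gamma)\neq s(\gamma)$ for all $\gamma$ in the compact set
\[
K=\{\gamma\in\G\setminus X\mid h(\gamma)=0,\ d(s(\gamma),\gamma)\leq b(0)\}.
\]
There is therefore a locally constant function $f\colon X\to\{0,\dots,N-1\}$, for some $N$, with $f(r(\gamma))\neq f(s(\gamma))$ for all $\gamma\in K$. Put
\[
H(\gamma)=h(\gamma)+\tfrac1N\bigl(f(r(\gamma))-f(s(\gamma))\bigr).
\]
As $|H-h|<1$, properties (1) and (2) persist with other constants.

Each component of $\{H\leq t\}$ has a vertex $p$ of maximal height. Let $q$ be any such vertex. From $H(p)=H(q)$ we get $h(p)=h(q)$ and $f(r(p))=f(r(q))$. On the component we have $h\leq h(p)$, so $d(p,q)\leq b(0)$. If $p\neq q$, then $qp^{-1}\in K$, contrary to the choice of $f$.
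\end{proof}

From here on, height means $H$, and the constants $C$, $b(a)$ and $\lambda$ refer to $H$. Let $T(p)$ be the component of $p$ in $\{H\leq H(p)\}$. Since $H$ is unbounded above on $\Cay_x$, some vertices outside $T(p)$ are adjacent to it. Among these there is one of least height. It is unique by Lemma~\ref{lem:ties}, since any two would be joined through $T(p)$. We call it the \emph{successor} $p^+$ of $p$. Then
\[
H(p)<H(p^+)\leq H(p)+\lambda\qquad\text{and}\qquad T(p)\subseteq T(p^+).
\]
Successors commute with right multiplication. For $x\in X$, let $\tau_n(x)\in\G_x$ be the $n$th successor of $x$, and put
\[
\sigma(x)=r(\tau_1(x)).
\]

\begin{proposition}\label{prop:DR}
The map $\sigma\colon X\to X$ is a local homeomorphism, and $\G\cong\G(X,\sigma)$.
\end{proposition}

\begin{proof}
We first show that $p^+$ is determined by a ball of fixed radius about $p$, together with the heights on that ball. Let $q\in T(p)$ be adjacent to a vertex outside $T(p)$, so that $H(q)\geq H(p)-\lambda$. Choose a path from $p$ to $q$ in $T(p)$, and put $a=\lambda+\lambda b(\lambda)$.

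Consider a maximal subpath lying strictly below height $H(p)-a$. The vertices just before and just after it have heights between $H(p)-a$ and $H(p)-a+\lambda$. They are therefore at distance at most $b(\lambda)$. A geodesic between them has all its heights between $H(p)-2a$ and $H(p)$. Replacing every such subpath in this way, we join $p$ to $q$ by a path in $T(p)$ with heights at least $H(p)-2a$. This path lies within $b(2a)$ of $p$. So the ball of radius $b(2a)+1$ determines $p^+$.

Consequently $\tau_1$ is given locally by a fixed word. It is thus continuous, and $\sigma$ is a local homeomorphism. Define
\[
\psi\colon\G(X,\sigma)\to\G,\qquad\psi(x,i-j,y)=\tau_i(x)^{-1}\tau_j(y)\quad\text{when }\sigma^i(x)=\sigma^j(y).
\]
This is a well-defined continuous homomorphism. It is the identity on units, so it is a local homeomorphism. If $\tau_i(x)^{-1}\tau_j(y)$ is a unit, then $x=y$, and $i=j$ because successors have strictly increasing heights. Hence $\psi$ is injective.

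For $H(p)\leq t<H(p^+)$, the component of $p$ in $\{H\leq t\}$ is $T(p)$. By induction, for every $t\geq H(p)$ the highest vertex of the component of $p$ in $\{H\leq t\}$ is an iterated successor of $p$. Given $\gamma\in\G_y$, choose $t$ so large that $\gamma$ and $y$ lie in the same component of $\{H\leq t\}$. Then $\tau_i(r(\gamma))\gamma=\tau_j(y)$ for some $i$ and $j$. So $\psi$ is surjective.
\end{proof}

It remains to see that $\sigma$ is a shift of finite type. The last step of the following proof is Parry's argument that an open subshift has finite type (\cite{Pa}).

\begin{proposition}\label{prop:sft}
There is a finite graph $E$ with no sinks such that $(X,\sigma)$ is conjugate to $(E^\infty,\sigma_E)$.
\end{proposition}

\begin{proof}
Put $b_1=b(C+\lambda)$. Choose a finite clopen partition $\cV$ of $X$ such that $\tau_1$ is given by a single word on each member. Refine it so that any two points of one member are related by $\approx_l$, where $l$ exceeds $b_1+\ell$ and the lengths of these words. Note that $\sigma$ is injective on each member of $\cV$.

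Suppose that $\sigma^n(x)$ and $\sigma^n(y)$ lie in the same member of $\cV$ for all $n\geq0$. We claim that $x=y$. If not, let $w$ be an exit word for $(x,y)$. Let $(p_i)$ be the escaping ray from $x$, and put $p=p_t$ for a large $t$. By Lemma~\ref{lem:rays}(3), the segment of the ray from $x$ to $p$ lies in $D(p)$. When $t$ is large, the path of $w$ at $x$ avoids $Z(p)$, so it also lies in $D(p)$.

Choose $n$ with $H(p)-\lambda\leq H(\tau_n(x))\leq H(p)$. We can go from $p$ to $x$ along the ray, and from $x$ to $\tau_n(x)$ inside $T(\tau_n(x))$, without exceeding height $H(p)+C$. Hence $d(p,\tau_n(x))\leq b_1$. By the choice of $\cV$, there is an agreeing word $v$ for $(x,y)$ with $vx=p$ and $r(vy)\approx_\ell r(p)$.

Let $u$ be a word leading back along the ray from $p$ to $x$. By (D1), the word $wuv$ is agreeing for $(x,y)$. Since $uv$ is closed at $x$, it is closed at $y$ by Lemma~\ref{lem:loops}. Therefore $w$ is agreeing for $(x,y)$, which is absurd. This proves the claim.

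The partitions $\cV_n=\bigvee_{i=0}^n\sigma^{-i}\cV$ thus separate the points of $X$. By compactness, there is an $n$ such that each of the clopen sets $\sigma(V)$, for $V\in\cV$, is a union of members of $\cV_n$. A member of $\cV_{n+1}$ has the form $W=V\cap\sigma^{-1}(W')$ with $V\in\cV$ and $W'\in\cV_n$, and $\sigma$ maps it homeomorphically onto $W'$.

Let $E$ have vertex set $\cV_n$ and edge set $\cV_{n+1}$, where the edge $W$ goes from the member of $\cV_n$ containing $W$ to $\sigma(W)$. This graph has no sinks. The itinerary map $X\to E^\infty$ is continuous and injective, and it intertwines $\sigma$ with $\sigma_E$. Every finite path occurs as the beginning of an itinerary, so the map is surjective by compactness.
\end{proof}

\section{Main result}

We can now state and prove the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\G$ be a Hausdorff ample groupoid whose unit space is compact and has no isolated points, and whose isotropy groups are torsion-free. Let $k$ be a field. The following are equivalent.
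\begin{enumerate}
\item $A_k(\G)$ is Morita equivalent to the Leavitt path algebra of a finite graph.
\item $A_k(\G)$ is finitely generated and quasi-free.
\item $\G\cong\G_E$ for a finite graph $E$ that has no sinks and satisfies Condition~\textup{(L)}.
\item There is a diagonal preserving isomorphism $A_k(\G)\to L_k(E)$ for a graph $E$ as in \textup{(3)}.
\item There is a diagonal preserving $^*$-isomorphism $C_r^*(\G)\to C^*(E)$ for a graph $E$ as in \textup{(3)}.
\end{enumerate}
In particular, conditions \textup{(1)}, \textup{(2)} and \textup{(4)} do not depend on the field.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:qf} shows that (1) implies (2). If (2) holds, then Propositions~\ref{prop:DR} and~\ref{prop:sft} give $\G\cong\G_E$ for a finite graph $E$ with no sinks. Since $E^\infty$ has no isolated points, $E$ satisfies Condition~(L). So (2) implies (3). It is immediate that (3) implies (4) and (5), and that (4) implies (1).

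Finally, assume (5). Then $C_r^*(\G)$ is separable, so $\G$ has only countably many compact open bisections and is second countable. By Condition~(L), the diagonal of $C^*(E)$ is maximal abelian. Renault proved in \cite[Section~4]{Re} that a second countable Hausdorff \'etale groupoid with maximal abelian diagonal is topologically principal, and that it is then isomorphic to the Weyl groupoid of the pair formed by its reduced $C^*$-algebra and its diagonal. This gives (3).
\end{proof}

The theorem applies, for example, to the groupoids of finite higher-rank graphs without sources and to actions of torsion-free groups on the Cantor set, as long as the unit space has no isolated points. The resulting algebra can be a Leavitt path algebra of a finite graph only if the groupoid is that of an ordinary graph.

To count the groupoid models of a given algebra we use the following known results. Let $E$ and $F$ be finite, strongly connected graphs that are not cycles.
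\begin{itemize}
\item The groups $K_0(L_k(E))$, $K_0(C^*(E))$ and $H_0(\G_E)$ are all identified with the cokernel of $I-A_E^t$, compatibly with the classes of vertices (\cite{AAS,Ma}).
\item Let $Y\subseteq E^\infty$ and $Y'\subseteq F^\infty$ be nonempty clopen sets. If some isomorphism $H_0(\G_E)\to H_0(\G_F)$ takes $[1_Y]$ to $[1_{Y'}]$, and if $\det(I-A_E)=\det(I-A_F)$, then $\G_E|_Y\cong\G_F|_{Y'}$ (\cite[Theorem~6.2]{Ma}).
\item There is a finite, strongly connected graph $E_-$, not a cycle, that has the same $K_0$-group and class of the unit as $E$, and that satisfies $\det(I-A_{E_-})=-\det(I-A_E)$ (\cite[Section~3]{MM}). Moreover $C^*(E_-)\cong C^*(E)$ (\cite[Theorem~6.5]{Ro}).
\end{itemize}

\begin{corollary}\label{cor:two}
Let $E$ be a finite, strongly connected graph that is not a cycle, and let $k$ be a field. Let $\G$ be any Hausdorff ample groupoid with torsion-free isotropy groups such that $A_k(\G)\cong L_k(E)$. Then the following hold.
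\begin{enumerate}
\item $\G$ is isomorphic to $\G_E$ or to $\G_{E_-}$, and $C_r^*(\G)\cong C^*(E)$.
\item If $\det(I-A_E)=0$, that is, if $K_0(L_k(E))$ is infinite, then $\G\cong\G_E$. In this case every isomorphism $A_k(\G)\to L_k(E)$ becomes diagonal preserving after composition with an automorphism of $L_k(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $L_k(E)$ is unital, simple and purely infinite (\cite{AAS}). Since it is unital, the unit space of $\G$ is compact. An isolated unit would give a corner isomorphic to the group algebra of its isotropy group. This corner would be simple, hence equal to $k$, contradicting pure infiniteness. So Theorem~\ref{thm:main} applies, and $\G\cong\G_F$ for a finite graph $F$ with no sinks.

As $L_k(F)$ is simple and purely infinite, all cycles of $F$ lie in one strongly connected component $F_0$. This component is not a cycle, and no edge leaves it. For large $n$, every path of length $n$ in $F$ ends in $F_0$. Replace these paths by pairwise incomparable paths in $F_0$ with the same ranges. This identifies $\G_F$ with $\G_{F_0}|_Y$ for a clopen set $Y\subseteq F_0^\infty$, and it identifies $(K_0(L_k(F)),[1])$ with $(H_0(\G_{F_0}),[1_Y])$.

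The latter pair is therefore isomorphic to $(H_0(\G_E),[1])$. The absolute value of $\det(I-A_{F_0})$ is the order of this group if the group is finite, and is $0$ otherwise. Hence $\det(I-A_{F_0})=\pm\det(I-A_E)$, and the results recalled above give (1) and the first assertion of (2).

In case (2), let $\theta\colon A_k(\G)\to L_k(E)$ be induced by an isomorphism $\G\cong\G_E$. For any isomorphism $\varphi\colon A_k(\G)\to L_k(E)$, the automorphism $\theta\varphi^{-1}$ has the required property.
\end{proof}

We close with three examples that mark the limits of these results.

\begin{example}
Let $\G_2$ be the groupoid of the graph with one vertex and two loops, so that $A_k(\G_2)=L_2$.
\begin{enumerate}
\item Corollary~\ref{cor:two} has no analogue for $C^*$-algebras. Since $\mathcal O_2\otimes\mathcal O_2\cong\mathcal O_2$ (\cite{Ro2}), all the powers $\G_2^n$ have $C^*$-algebra $\mathcal O_2$. Their isotropy groups are free abelian of maximal rank $n$. So they are pairwise non-isomorphic, and for $n\geq2$ none of them is a graph groupoid.
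\item Torsion must be excluded. If $k$ has characteristic different from $2$, then $A_k(\G_2\times\Z/2)\cong L_2\times L_2$ is a Leavitt path algebra, although graph groupoids have torsion-free isotropy.
\item Condition (2) of Theorem~\ref{thm:main} does not characterize graph groupoids when isolated points are allowed. A free group of rank two is a groupoid with one unit, and its group algebra is finitely generated and quasi-free.
\end{enumerate}
\end{example}

\end{document}
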